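\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\ue}{\underline{e}}

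\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Hom-bounded triangulated categories\\ via linearly ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulated category is Hom-bounded if the Hom-spaces between its indecomposable objects have bounded dimension. We prove that, over an algebraically closed field, every connected algebraic Hom-bounded triangulated category is either locally finite or covered by the derived category of an infinite poset of type $A$ or $D$. In characteristic different from $2$, those of the second kind are exactly these derived categories and certain orbit categories of them. No Serre functor, generator or t-structure is assumed. We deduce the algebraic case of a conjecture of Broomhead, Pauksztello and Ploog.
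\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Much of our understanding of Calabi--Yau (CY) triangulated categories comes from examples whose objects and morphisms can all be drawn. Among them are the categories generated by a $w$-spherical object for $w\neq 1$ \cite{HJY}, the discrete and continuous cluster categories of Igusa and Todorov \cite{IT1,IT2}, their completions \cite{PY} and type $D$ analogues \cite{IT3,MRZ}, and the $(-1)$-CY categories $\C_{-1,m}$ which Franchini obtained from Nakayama representations \cite{Fr}. These examples come from different constructions, and some have no Serre functor or no classical generator. What they share is a bound on the dimensions of the $\Hom$-spaces between indecomposable objects. Following Broomhead, Pauksztello and Ploog \cite{BPP}, we call a triangulated category with such a bound \emph{$\Hom$-bounded}.

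In this paper we ask for all such categories. The \emph{locally finite} ones, in which each indecomposable object has non-zero morphisms to and from only finitely many others, are understood. Xiao and Zhu proved that their Auslander--Reiten (AR) components have Dynkin type \cite{XZ}, and Amiot proved that they are covered by derived categories of Dynkin quivers \cite{Am}. Beyond this case, the classification and recognition theorems we know of start from additional structure. Vossieck treats derived categories of finite dimensional algebras \cite{Vo}, van Roosmalen treats directed hereditary categories with Serre duality \cite{vR}, and the theorems of \cite{KYZ} and \cite{Fu} start from a spherical object and a simple-minded system respectively. We show that the bound alone determines the structure.

Let $\K$ be an algebraically closed field and $L$ a linearly ordered set. We write $A_L$ for the poset $L$, and $D_L$ for the poset obtained by placing two incomparable elements above $L$. Posets of these types are the ones appearing in \cite{vR}. For $\Delta\in\{A_L,D_L\}$, let $\D(\Delta)$ be the bounded derived category of finitely presented representations of $\Delta$. An autoequivalence of $\D(\Delta)$ is \emph{forward} if it has a dg lift and some positive power of it raises the degree of every indecomposable object (Definition \ref{def forward}).

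\begin{introtheorem}[Section \ref{sec proofs}]\label{thm A}
Let $\T$ be a connected algebraic $\Hom$-bounded triangulated category which is not locally finite. There exist an infinite linearly ordered set $L$, a poset $\Delta\in\{A_L,D_L\}$, a group $G$ which is trivial or generated by a forward autoequivalence of $\D(\Delta)$, and a triangle functor $\pi\colon\D(\Delta)\to\T$ which induces a bijection $(\ind\D(\Delta))/G\to\ind\T$ and isomorphisms
\[
\bigoplus_{g\in G}\Hom(X,gY)\longrightarrow\Hom_\T(\pi X,\pi Y)\qquad\text{for all } X,Y\in\ind\D(\Delta).
\]
\end{introtheorem}

Thus every such category has a model in terms of arcs, and type $E$ occurs only in the locally finite case. Away from characteristic $2$ the model determines the category.

\begin{introtheorem}[Section \ref{sec proofs}]\label{thm B}
Assume that $\chr\K\neq2$. Up to triangle equivalence, the connected algebraic $\Hom$-bounded triangulated categories which are not locally finite are exactly the categories $\D(\Delta)$ and the orbit categories $\D(\Delta)/g$, where $\Delta\in\{A_L,D_L\}$, $L$ is infinite, and $g$ is forward.
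\end{introtheorem}

A triangulated category is \emph{cone finite} if the morphisms between any two given objects have only finitely many cones up to isomorphism. It is conjectured in \cite[Section 1]{BPP} that $\Hom$-bounded categories are cone finite, and this is proved there when the bound is $1$.

\begin{introtheorem}[Theorem \ref{thm serre} and Corollary \ref{cor cone finite}]\label{thm C}
Every algebraic $\Hom$-bounded triangulated category is cone finite, and is a thick subcategory of an algebraic triangulated category which has a Serre functor and the same bound.
\end{introtheorem}

Theorem \ref{thm B} also gives the $\Hom$-bounded CY categories of infinite type in every CY dimension (Corollary \ref{cor cy}). In particular it contains the lower CY versions of $\C_{-1,m}$ asked for in \cite{Fr}, and shows what else can occur.

The proofs run as follows. We first adjoin a Serre functor, using the pure-injective objects from which Krause constructs AR triangles \cite{Kr3}. The AR quiver then sees only a small part of the category, and the main task is to glue its components. We do this with the functor $e=\bigoplus_S\Hom(S,-)$, where $S$ runs over the objects at the mouths of the components of type $\Z A_\infty$. It takes indecomposable objects to spaces of dimension $1$ or $2$, and so recovers the endpoints of arcs. The objects with a given endpoint form the poset $\Delta$. A finiteness theorem for objects with prescribed endpoints (Theorem \ref{thm finite}) allows us to pass across the gaps of $\Delta$. The mesh categories and additive functions of Sections \ref{sec AR} and \ref{sec ends} go back to \cite{Ri,HPR}, and the final passage from a covering to an orbit category follows \cite{Am}.

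We do not decide whether Theorem \ref{thm B} holds in characteristic $2$. The conjecture of \cite{BPP} is proved here only over algebraically closed fields, for categories which are algebraic or have a Serre functor.

\section{Background}

Throughout, $\K$ is algebraically closed, and categories and functors are $\K$-linear. Apart from unbounded derived categories, our triangulated categories are essentially small, $\Hom$-finite and Krull--Schmidt. We write $[X,Y]=\dim\Hom(X,Y)$, and say that $\T$ has \emph{bound} $N$ if $[X,Y]\le N$ for all $X,Y\in\ind\T$. The relation on $\ind\T$ generated by non-zero morphisms and the shift $\Si$ divides $\T$ into \emph{blocks}, and $\T$ is \emph{connected} if there is one block. In a triangle $W\to X\xrightarrow{f}Y\to C$ we call $W\to X$ the \emph{fibre} and $Y\to C$ the \emph{cone} of $f$, and we use the same words for $W$ and $C$. \emph{Source maps} are minimal left almost split morphisms, and \emph{sink maps} are their duals.

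A system of linear equations over $\K$, each in finitely many unknowns, has a solution if every finite subsystem has one. We refer to this fact as \emph{compactness}.

\subsection{The categories $\D(\Delta)$}

Let $L\neq\varnothing$ be linearly ordered, and let $\Delta$ be $A_L=L$ or $D_L=L\sqcup\{+,-\}$. The linearisation $\K\Delta$ has objects $P_l$, with $\Hom(P_l,P_m)=\K$ if $l\le m$ and $0$ otherwise. Its category $\modd\K\Delta$ of finitely presented modules is hereditary abelian, and $\D(\Delta)=\D^b(\modd\K\Delta)$.

Adjoin a least element $0$ to $L$, order $Z=\Z\times(\{0\}\sqcup L)$ lexicographically, and let $\sigma(n,z)=(n+1,z)$. We identify $z$ with $(0,z)$. The category $\D(\Delta)$ is a directed union of derived categories of Dynkin quivers, and the following facts are read off from Happel's description of these \cite{Ha}.

\begin{enumerate}
\item[(D1)] The indecomposable objects are $M(x,y)$ for $x<y<\sigma x$ in $Z$, and in type $D$ also $M^+(x)$ and $M^-(x)$. Here $P_l=M(0,l)$ and $P_\pm=M^\pm(0)$. We put $M(x,x)=0$. In type $A$ we have $\Si M(x,y)=M(y,\sigma x)$, and we put $M(x,\sigma x)=0$. In type $D$ we have $\Si M(x,y)=M(\sigma x,\sigma y)$ and $\Si M^\pm(x)=M^\mp(\sigma x)$, and we put $M(x,\sigma x)=M^+(x)\oplus M^-(x)$. The \emph{coordinates} of $M(x,y)$ are $(x,y)$, and those of $M^\pm(x)$ are $(x,\sigma x)$.
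\item[(D2)] For $x<y<z\le\sigma x$ there is a triangle $M(x,y)\to M(x,z)\to M(y,z)$. In type $D$ there are also triangles $M(x,y)\to M^\pm(x)\to M^\pm(y)$. The non-zero components of the two morphisms displayed in the first triangle are called \emph{elementary}. Each increases one coordinate and fixes the other, and they generate all morphisms.
\item[(D3)] In type $A$, $\Hom(M(x,y),M(x',y'))$ is $\K$ if $x\le x'<y\le y'<\sigma x$, and $0$ otherwise. These spaces have bases such that a composite of basis morphisms is a basis morphism whenever its $\Hom$-space is non-zero. In type $D$ the bound is $2$, and $\Hom(M^\epsilon(x),M^{\epsilon'}(y))$ is $\K$ if $\epsilon=\epsilon'$ and $x\le y<\sigma x$, and $0$ otherwise.
\item[(D4)] For each $x$, the objects $M(x,y)$, together with $M^\pm(x)$ in type $D$, form a tilting subcategory which is the linearisation of a poset of the same type as $\Delta$.
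\item[(D5)] Call $L$ \emph{discrete} if it has a least and a greatest element, and each $x\in Z$ has a successor $x^+$ and a predecessor. Then $\D(\Delta)$ has a Serre functor. Put $Q_x=M(x,x^+)$. The source map of $X=M(x,y)$ is $X\to M(x^+,y)\oplus M(x,y^+)$, and its two components have fibres $a\colon Q_x\to X$ and $b\colon\Si^{-1}Q_y\to X$. The source map of $M^\pm(x)$ is the elementary morphism to $M(x^+,\sigma x)$.
\end{enumerate}

The \emph{degree} of an indecomposable object $X$ is the integer $n$ with $X\in\Si^n\modd\K\Delta$. If the coordinates of $X$ are $((i,z),(j,z'))$, its degree is $i+j$ in type $A$ and $i$ in type $D$.

\subsection{Enhanced functors and orbit categories}

A triangulated category is \emph{algebraic} if it is $H^0\A$ for a pretriangulated dg category $\A$, which we then fix. A triangle functor is \emph{enhanced} if it comes from a quasi-functor, and isomorphisms of enhanced functors are understood as isomorphisms of quasi-functors.

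\begin{lemma}\label{lem lifting}
If $M$ is a $\K\Delta$-bimodule with finite dimensional values, then $HH^n(\K\Delta,M)=0$ for $n\ge2$. If $\T$ is algebraic, every functor $\K\Delta\to\T$ extends to an enhanced functor $\D(\Delta)\to\T$, and two enhanced functors with isomorphic restrictions to $\K\Delta$ are isomorphic.
\end{lemma}
\begin{proof}
For a cocycle $z$, the equation $dc=z$ is a linear system. It can be solved on each finite subposet, whose incidence algebra is the path algebra of a forest. By compactness it can be solved on $\Delta$. The obstructions to lifting a functor to an $A_\infty$-functor lie in $HH^n(\K\Delta,\Hom(-,\Si^{2-n}-))$ for $n\ge3$. Those to lifting a natural isomorphism lie in $HH^n(\K\Delta,\Hom(-,\Si^{1-n}-))$ for $n\geq2$; see \cite{LH} for this obstruction theory. All these groups vanish.
\end{proof}

\begin{definition}\label{def forward}
An enhanced autoequivalence $g$ of $\D(\Delta)$ is \emph{forward} if there is $n\ge1$ such that $\deg g^nX>\deg X$ for all indecomposable $X$.
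\end{definition}

The orbit category $\D/g$ has the objects of $\D$ and morphism spaces $\bigoplus_{k\in\Z}\Hom(X,g^kY)$.

\begin{theorem}[{Keller \cite[Sections 4 and 9]{Ke}}]\label{thm keller}
Let $\mathcal H$ be a hereditary Krull--Schmidt abelian category with finite dimensional $\Hom$- and $\mathrm{Ext}$-spaces, and $g$ an enhanced autoequivalence of $\D=\D^b(\mathcal H)$. Assume that each $g$-orbit of indecomposable objects has only finitely many members in $\mathcal H$, and that there is $r$ such that each orbit meets $\Si^i\mathcal H$ for some $0\le i\le r$. Then $\D/g$ is algebraic triangulated, and every enhanced functor $\pi\colon\D\to\T$ with $\pi g\cong\pi$ factors through an enhanced functor $\D/g\to\T$.
\end{theorem}

\begin{proposition}\label{prop converse}
If $L$ is infinite and $g$ is forward, then Theorem \ref{thm keller} applies to $\D(\Delta)/g$. This category is connected, $\Hom$-bounded and not locally finite, and so is $\D(\Delta)$.
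\end{proposition}
\begin{proof}
Let $n$ be as in Definition \ref{def forward}. An orbit has at most $n$ members of each degree. The objects $gP_l$ lie in boundedly many degrees, so $\deg gX-\deg X$ is bounded. This gives the hypotheses of Theorem \ref{thm keller}. Non-zero morphisms raise the degree by $0$ or $1$, so $\D(\Delta)/g$ has bound $4n$. Finally, the $P_l$ with $l\in L$ lie in infinitely many orbits, and any two are related by a non-zero morphism.
\end{proof}

\section{Adjoining a Serre functor}

In this section we prove the following result, which makes AR theory available.

\begin{theorem}\label{thm serre}
An algebraic triangulated category $\T$ with bound $N$ is a thick subcategory of an algebraic triangulated category with bound $N$ which has a Serre functor.
\end{theorem}

A \emph{$\T$-module} is a contravariant functor $H$ from $\T$ to vector spaces. We put $|H|=\sup\{\dim H(Y)\mid Y\in\ind\T\}$. The next lemma is a variant of the fact that bounded endolength is a closed condition in the Ziegler spectrum, cf.\ \cite{He}.

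\begin{lemma}\label{lem uniform}
Let $I$ be an indecomposable injective $\T$-module with finite dimensional values. Then $\dim\Hom(H,I)\le|H|$ for every $\T$-module $H$.
\end{lemma}
\begin{proof}
The ring $E=\End(I)$ is local. It acts on a non-zero finite dimensional space, so its residue field is $\K$. It therefore suffices to bound the length of the $E$-module $\Hom(H,I)$.

Suppose that $f_1,\dots,f_n\colon H\to I$ satisfy $f_i\notin\sum_{j<i}Ef_j$, and let $K_i=\bigcap_{j\le i}\Ker f_j$. If $f_i$ vanished on $K_{i-1}$, it would factor through $H/K_{i-1}\subseteq I^{i-1}$, and injectivity would give $f_i\in\sum_{j<i}Ef_j$. So each $K_{i-1}/K_i$ is isomorphic to a non-zero submodule of $I$. Since $I$ is uniform, the intersection of these submodules is non-zero at some $Y\in\ind\T$. Hence $n\le\dim H(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm serre}]
We regard $\T=H^0\A$ as the category of compact objects in the derived category of $\A$. For a dg module $M$, let $H_M$ be the restriction of $\Hom(-,M)$ to $\T$. If $H_{M'}$ has finite dimensional values, then $M'$ is quasi-isomorphic to its double dual, and so is pure-injective. By \cite[Theorem 1.8]{Kr2} this means that $H_{M'}$ is injective and that $\Hom(M,M')\cong\Hom(H_M,H_{M'})$ for all $M$. If also $\End(M')$ is local, Lemma \ref{lem uniform} gives
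\begin{equation}\label{eq bound}
[M,M']\le|H_M|.
\end{equation}

For $X\in\ind\T$, Brown representability gives an object $\nu X$ with $\Hom(-,\nu X)\cong\Hom(X,-)^*$. We have $\End(\nu X)\cong\End(X)$ and $|H_{\nu X}|\le N$. Let $\T'$ be the thick subcategory generated by $\T$ and these objects. Every $M\in\T'$ has $|H_M|<\infty$. By \eqref{eq bound} for the generators $M'$ and d\'evissage, $\T'$ is $\Hom$-finite, hence Krull--Schmidt. Let $M,M'\in\ind\T'$. Applying \eqref{eq bound} to the pairs $(X,M)$ with $X\in\ind\T$ gives $|H_M|\le N$. Applying it to $(M,M')$ shows that $\T'$ has bound $N$.

Call $(X,X')$ a \emph{Serre pair} of a category if some linear form on $\Hom(X,X')$ makes the pairing $\Hom(X,M)\times\Hom(M,X')\to\K$ perfect for all objects $M$. Every $X\in\ind\T$ is the first member of a Serre pair of $\T'$. A Serre pair of $\T$ remains one in $\T'$, because the morphism $\Hom(-,X')\to\Hom(X,-)^*$ is invertible on compact objects and hence everywhere.

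The notion of Serre pair is self-dual. We apply the construction $\T\subseteq\T'$ and its dual alternately, and take the union of the resulting chain of dg categories. We obtain an algebraic triangulated category with bound $N$ in which every indecomposable object is the first member of a Serre pair and the second member of a Serre pair. It has a Serre functor by \cite[Section I.1]{RV}.
\end{proof}

\section{AR components}\label{sec AR}

We determine the shapes of the AR components and the cones of irreducible morphisms. No enhancement is used in this section or the next.

\begin{setup}\label{setup}
Until the end of Section \ref{sec standard}, $\T$ is a connected triangulated category with bound $N$ which has a Serre functor $\nu$ and is not locally finite. We put $\tau=\Si^{-1}\nu$, and write $\tau X\to E_X\to X\to\Si\tau X$ for the AR triangle ending at $X$.
\end{setup}

\subsection{Shapes of components}

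\begin{proposition}\label{prop shapes}
The AR quiver of $\T$ has no multiple arrows, and each component has tree class $A_\infty$, $A_\infty^\infty$ or $D_\infty$. The components of tree class $A_\infty$ are isomorphic to $\Z A_\infty$. A composite of two irreducible morphisms along a sectional path does not lie in $\rad^3$.
\end{proposition}
\begin{proof}
Fix $U\in\ind\T$ and put $H_n(X)=\Hom(U,X)/\rad^n(U,X)$. For indecomposable $X$ and $n\ge1$, the AR triangle gives an exact sequence
\begin{equation}\label{eq layers}
H_{n-1}(\tau X)\to H_n(E_X)\to H_{n+1}(X)\to H_1(X)\to0.
\end{equation}
Suppose there is a multiple arrow $X_0\to X_1$, and put $X_{i+2}=\tau^{-1}X_i$. Then $X_i^2$ is a summand of $E_{X_{i+1}}$. Taking $U=X_0$ and $d_i=\dim H_{i+1}(X_i)$, we get $d_{i+1}\ge2d_i-d_{i-1}$, with $d_{-1}=0$ and $d_0=1$. So $d_i\geq i+1$, which contradicts the bound.

Riedtmann's construction \cite{Ri}, see also \cite[Section 5]{Am}, now gives for each component a locally finite tree $T$ and a functor $F$ from the mesh category $\K(\Z T)$ onto the component which sends meshes to AR triangles. It uses only the existence of AR triangles: one chooses irreducible morphisms along $T$, with a bipartite orientation, and knits. The sequence \eqref{eq layers} also holds in the mesh category. So, by induction on $n$, the map
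\begin{equation}\label{eq riedtmann}
\bigoplus_{Fx\cong U}\K(\Z T)(x,y)\longrightarrow\Hom(U,Fy)
\end{equation}
is bijective modulo $\rad^n$ for all $n$. In particular it is injective, and the claim on sectional paths follows.

If $T$ contained a Euclidean tree $T'$, the quotient $\K(\Z T')$ of $\K(\Z T)$ would have $\Hom$-spaces of unbounded dimension. Hence $T$ is Dynkin, $A_\infty$, $A_\infty^\infty$ or $D_\infty$. If $T$ is Dynkin, all long paths vanish in $\K(\Z T)$. Factoring repeatedly through sink maps shows that \eqref{eq riedtmann} is surjective, and dually for morphisms out of $Fy$. Since $\T$ is connected, it then consists of the shifts of this component and is locally finite, which is excluded.

Finally let $T=A_\infty$. The distance of $y$ from the mouth is determined by $Fy$. So if $F$ is not injective on objects, then $\tau^r$ fixes the component for some $r>0$. By \eqref{eq riedtmann}, an object at distance $n$ from the mouth then has endomorphism ring of dimension at least $n/r$, a contradiction.
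\end{proof}

\begin{definition}
An indecomposable object $X$ with $E_X$ indecomposable is \emph{quasi-simple} if its component has tree class $A_\infty$, and is a \emph{half-arc} if its component has tree class $D_\infty$. An indecomposable object which is not a half-arc is an \emph{arc}. We write $\Sc$ for a set of representatives of the quasi-simple objects.
\end{definition}

\begin{notation}\label{not coordinates}
Using $F$, we write the AR triangles starting at the arcs of a component as
\[
V_{ij}\xrightarrow{(\alpha,\beta)^T}V_{i+1,j}\oplus V_{i,j+1}\xrightarrow{(\beta,\alpha)}V_{i+1,j+1}.
\]
In tree class $A_\infty^\infty$ the indices are arbitrary. Otherwise the arcs are the $V_{ij}$ with $i<j$, and $V_{ii}$ is $0$ in tree class $A_\infty$ and the sum of two half-arcs in tree class $D_\infty$. These squares are homotopy cartesian up to sign. So the fibres of $\alpha\colon V_{ij}\to V_{i+1,j}$ and $\beta\colon V_{ij}\to V_{i,j+1}$ can be written as
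\[
a_{ij}\colon A_i\to V_{ij}\quad\text{and}\quad b_{ij}\colon B_j\to V_{ij},\qquad\text{with}\quad \beta a_{ij}=a_{i,j+1}\quad\text{and}\quad\alpha b_{ij}=b_{i+1,j}.
\]
\end{notation}

\subsection{Cones of irreducible morphisms}

The following is a triangulated counterpart of Krause's theorem on kernels of irreducible maps \cite{Kr1}.

\begin{proposition}\label{prop cone}
The cone of an irreducible morphism between arcs is quasi-simple. In particular, all the objects $A_i$ and $B_j$ are quasi-simple.
\end{proposition}

We need two lemmas. The first is well known, cf.\ \cite{HKR}.

\begin{lemma}\label{lem waist}
Let $X\xrightarrow{f}Y\xrightarrow{p}C\xrightarrow{w}\Si X$ be a triangle with $f$ irreducible. For each $v\colon W\to C$, one of $v$ and $p$ factors through the other. For each $v\colon C\to W$, one of $v$ and $w$ factors through the other. If $X$ and $Y$ are indecomposable, so is $C$.
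\end{lemma}
\begin{proof}
The homotopy pullback along $v\colon W\to C$ gives a factorisation $X\to Y'\to Y$ of $f$. If $X\to Y'$ splits, then $wv=0$ and $v$ factors through $p$. If $Y'\to Y$ splits, then $p$ factors through $v$. The second statement is dual.

Suppose that $X$ and $Y$ are indecomposable and $C=C_1\oplus C_2$ with $C_i\neq0$. Both components of $p$ are non-zero, since $f\neq0$. So $p$ factors through neither inclusion $C_i\to C$. Both inclusions then factor through $p$, so $w=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem toda}
Let $Y\xrightarrow{p}C\xrightarrow{w}W$ be consecutive morphisms of a triangle, and let $\tau C\xrightarrow{i}E_C\xrightarrow{j}C$ be an AR triangle. If $p=jp_0$ and $\tau w=w_0i$, then $w_0p_0\neq0$.
\end{lemma}
\begin{proof}
Let $h\colon C\to\nu C$ be the connecting morphism. It has non-zero trace for the Serre duality. Let $q\colon E_C\to Q$ be the cone of $p_0$. The octahedral axiom for $p=jp_0$ gives a triangle $\tau C\xrightarrow{qi}Q\to W\xrightarrow{k}\nu C$ with $kw=\pm h$. If $w_0p_0=0$, then $\tau w$ factors through $qi$, and so $\nu w\circ k=0$. But $\tr(\nu w\circ k)=\tr(kw)\neq0$.
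\end{proof}

\begin{proof}[Proof of Proposition \ref{prop cone}]
We keep the notation of Lemma \ref{lem waist}, with $X$ and $Y$ arcs. Suppose first that $E_C$ has two indecomposable summands $E_1$ and $E_2$. Then $p$ factors through $j_1\colon E_1\to C$. Indeed, otherwise $j_1=pt$, and $t$ is invertible because $j_1$ is irreducible and $p$ does not split. Dually, $\tau w$ factors through $\tau C\to E_2$. This contradicts Lemma \ref{lem toda}.

Suppose next that $C$ is a half-arc, and let $C'$ be the other half-arc with $E_{C'}=E_C$. Consider the sectional composite $c\colon\tau C'\to E_C\to C$. If $p$ does not factor through $c$, then $c=pt$ with $t$ radical. Since $c\notin\rad^3$, the morphism $p$ is irreducible, hence a sink map. Then $X\cong\tau C$ is a half-arc, which is excluded. So $p$ factors through $c$. Dually, as $Y$ is an arc, $\tau w$ factors through $\tau C\to E_C\to C'$. The composite $\tau C'\to E_C\to C'$ is zero, which again contradicts Lemma \ref{lem toda}.

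Thus $C$ is quasi-simple. For the last statement, compute $A_i$ and $B_j$ at a vertex with $j-i\ge2$.
\end{proof}

\section{Ends of objects}\label{sec ends}

We now recover the endpoints of the indecomposable objects, and prove that only finitely many objects have given endpoints.

\subsection{The functor $e$}

Let $e(V)=\bigoplus_{S\in\Sc}\Hom(S,V)$. This is a homological functor with values in $\Sc$-graded vector spaces. By a \emph{vector} we mean a non-zero homogeneous element, and by the \emph{rank} of a morphism $f$ we mean that of $e(f)$. By Serre duality, the functor $e$ of $\T^{\mathrm{op}}$ is the dual of $e$, so our statements can be dualised.

\begin{proposition}\label{prop e}
If $V_{ij}$ is an arc, then $a_{ij}$ and $b_{ij}$ form a basis of $e(V_{ij})$. If $U$ is a half-arc in $V_{ii}$, then $e(U)$ is one-dimensional, spanned by the component of $b_{ii}$. In particular, $e$ detects zero objects and isomorphisms.
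\end{proposition}
\begin{proof}
Let $\delta(U,X)$ be $1$ if $U\cong X$ and $0$ otherwise. For $U,X\in\ind\T$ we have
\begin{align}
[U,\tau X]-[U,E_X]+[U,X]&=\delta(U,X)+\delta(U,\Si^{-1}X),\label{eq mesh1}\\
[\tau X,U]-[E_X,U]+[X,U]&=\delta(\tau X,U)+\delta(\Si\tau X,U).\label{eq mesh2}
\end{align}
Let $S=V_{01}$ be quasi-simple. Summing \eqref{eq mesh2} over the meshes below $V_{ij}$, and using that the objects of this component are pairwise non-isomorphic, we get
\[
\sum_{i\le k<j}[\tau^{-k}S,U]\le[V_{ij},U]+2\le N+2.
\]
So $\phi(U)=\sum_{k\in\Z}[\tau^kS,U]$ is a bounded $\tau$-invariant function on $\ind\T$.

Consider a component $\Z A_\infty$ with $S'$ at its mouth. By \eqref{eq mesh1}, $\phi$ is an affine function of the distance from the mouth, and so it is constant. The same formula at $X=S'$ shows that this constant is $\sum_k\delta(\tau^kS,S')+\sum_k\delta(\tau^kS,\Si^{-1}S')$. Summing over the $\tau$-orbits of $\Sc$ gives $\dim e(V)=2$ for all $V$ in such a component.

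In particular, for quasi-simple $A$ the space $e(A)$ is spanned by $1_A$ and the connecting morphism $\nu^{-1}A\to A$ of an AR triangle. Let $\ue(V)$ be the graded dimension of $e(V)$, written as a formal sum of elements of $\Sc$. If $a\colon A\to V$ is non-zero and not a split monomorphism, then it kills this connecting morphism. So the cone $V'$ of $a$ satisfies
\begin{equation}\label{eq move}
\ue(V')=\ue(V)-A+\tau^{-1}A.
\end{equation}

Let $V=V_{ij}$ be an arc outside the components $\Z A_\infty$. Applying \eqref{eq move} along $V\to V_{i,j+1}\to\tau^{-1}V$ shows that $\ue(V)-A_i-B_j$ is $\tau$-invariant. It has finite support on each $\tau$-orbit of $\Sc$, and these orbits are infinite, so it vanishes. Thus $\dim e(V)=2$ for every arc. The vectors $a_{ij}$ and $b_{ij}$ are linearly independent, since their cones $V_{i+1,j}$ and $V_{i,j+1}$ are not isomorphic.

In tree class $D_\infty$, formula \eqref{eq move} for $b_{ii}$ gives $\dim e(V_{ii})=2$. Both components of $b_{ii}$ are non-zero, since its cone is an arc. The claim on half-arcs follows.
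\end{proof}

\begin{lemma}\label{lem connected}
Let $\T'\subseteq\T$ be a connected thick subcategory and $\Sc=\Sc_1\sqcup\Sc_2$ a $\Si$-stable partition. Suppose that for each $V\in\ind\T'$ the space $e(V)$ is supported in one of the parts. Then this part is the same for all $V$.
\end{lemma}
\begin{proof}
Let $f\colon V_1\to V_2$ be a morphism in $\T'$ with $e(V_i)$ supported in $\Sc_i$. Write its cone as $C_1\oplus C_2$ with $e(C_i)$ supported in $\Sc_i$. Then $V_2\to C_2$ is invertible under $e$, hence invertible, and so $f=0$. By symmetry, there are no morphisms between the two classes of objects.
\end{proof}

\subsection{The posets of ends}

\begin{definition}
An \emph{end} with \emph{base} $S\in\Sc$ is an isomorphism class $l$ of pairs $(U_l,s_l)$, where $U_l\in\ind\T$ and $0\neq s_l\colon S\to U_l$. We call $l$ the \emph{class} of the vector $s_l$. A morphism $u\colon U_l\to U_m$ is \emph{under} $S$ if $us_l=s_m$, and we write $l\le m$ if such a morphism exists. The set of ends with base $S$ is denoted by $\E(S)$.
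\end{definition}

An endomorphism of an indecomposable object which fixes a vector is invertible. So $\E(S)$ is a poset, and a morphism under $S$ from $U_l$ to $U_m$ is invertible exactly when $l=m$. The least element is the class of $1_S$, and the greatest is the class of the connecting morphism $S\to\nu S$. We identify a half-arc with its unique end. Distinct half-arcs are incomparable, by Proposition \ref{prop e}.

Let $L(S)\subseteq\E(S)$ consist of the ends of arcs which are not above a half-arc. Let $\Delta(S)$ be the union of $L(S)$ and the half-arcs in $\E(S)$.

\begin{lemma}\label{lem poset}
The following statements hold.
\begin{enumerate}
\item An arc $V$ has exactly two ends $l$ and $\bar l$, and each is comparable with all ends having the same base. If $l<\bar l$, then the vectors of class $\bar l$ span a line, and all other vectors of $e(V)$ have class $l$.
\item Let $m$ be an end of an arc, and suppose that $s_m$ factors through $(s_i)\colon S\to\bigoplus V_i$, with each $V_i$ indecomposable. Then some $s_i$ is a vector of class at most $m$.
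\item The set $L=L(S)$ is infinite, linearly ordered and discrete, and $\Delta(S)$ is $A_L$ or $D_L$.
\item Let $l\in L$, and let $u$ be a morphism under $S$ from $U_l$ to the sum of the immediate successors of $l$ in $\Delta(S)$. Then the fibre of $u$ is a vector of class $\bar l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vectors $a=a_{ij}$ and $b=b_{ij}$ have different classes, since their cones differ. Each is invertible or is the fibre of an irreducible morphism, so comparability follows from Lemma \ref{lem waist}. If they have the same base, we may assume that $b=\varepsilon a$ with $\varepsilon\in\rad\End(V)$. Then $\lambda a+\mu b=(\lambda+\mu\varepsilon)a$ has the class of $a$ whenever $\lambda\neq0$.

(2) Otherwise, by (1), each $s_i$ is $s_m$ followed by a radical morphism. Then a radical endomorphism of $U_m$ fixes $s_m$, which is impossible.

(3) Every radical morphism from an arc $V_{ij}$ factors through $(\alpha,\beta)^T$, and $\alpha a_{ij}=0=\beta b_{ij}$. Hence, in the sequences $(a_{ij})_j$ and $(b_{ij})_i$ of ends of arcs, each term is the successor of the previous one. These sequences are infinite in both directions, with two exceptions. In tree class $A_\infty$, the first starts at a least element and the second stops at a greatest element. In tree class $D_\infty$, the first starts at $a_{i,i+1}$ and the second stops at $b_{j-1,j}$.

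Consider the last case. The spaces $e(V_{ii})$ and $e(V_{i+1,i+1})$ are supported at the distinct objects $B_i$ and $\tau^{-1}B_i$. So $e(\beta)$ maps $e(V_{ii})$ onto the kernel $\K a_{i,i+1}$ of $e(\alpha)$, and $a_{i,i+1}$ lies above a half-arc. The end $b_{j-1,j}$ lies below the two non-isomorphic half-arcs in $V_{jj}$. Every greater end factors through $b_{jj}$, and so is at least one of these half-arcs. Every half-arc in $\E(B_j)$ is comparable with $b_{j-1,j}$, so there are no other half-arcs, and $b_{j-1,j}$ is the greatest element of $L(B_j)$. This proves (3).

(4) If $l$ has no successor, then $U_l=\nu S$ and the claim is clear. Otherwise, by symmetry, let $s_l=a_{ij}$ and write $u=h\alpha+h'\beta$. Then $h'$ fixes $a_{i,j+1}$, so it is invertible, and $(\alpha,u)^T$ is a source map. In the resulting AR square, $u$ or the side parallel to it is an irreducible morphism between arcs. By Proposition \ref{prop cone} the fibre of $u$ is a vector. Its cone is $V_{i,j+1}$, so it has the class of $b_{ij}$.
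\end{proof}

If $l$ is an end of an arc, we call the base of $\bar l$ the \emph{colour} of $l$ and denote it by $S_l$. We say that $\T$ has \emph{type $D$} if it contains a half-arc, and \emph{type $A$} otherwise.

\begin{lemma}\label{lem type D}
Suppose that $\T$ has type $D$. Then every $\E(S)$ contains half-arcs. If $V$ is an arc and $U$ is a half-arc, then any two morphisms $V\to U$ of non-zero rank have isomorphic cones, and the same holds for morphisms $U\to V$.
\end{lemma}
\begin{proof}
Suppose that $\E(S)$ contains a half-arc $U$ and an end $l$ of an arc. There is a morphism under $S$ between $U$ and $U_l$. Its cone is a half-arc with base $S_l$ or $\Si S_l$. The first claim now follows from Lemma \ref{lem connected}.

Let $f,f'\colon V\to U$ have non-zero rank. Their cones $m\colon U\to H$ and $m'\colon U\to H'$ are non-zero morphisms of rank $0$ between half-arcs. The fibre $W$ of $(m,m')^T$ has $\dim e(W)=3$, so it has a half-arc summand $W_1$. The morphism $W_1\to U$ is not invertible, so it has rank $0$. Hence one of $\Si^{-1}H\to W_1$ and $\Si^{-1}H'\to W_1$ has non-zero rank and is invertible. As $U\to H\oplus H'\to\Si W_1$ vanishes, one of $m$ and $m'$ factors through the other, say $m'=\theta m$.

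Complete this to a morphism of triangles $(\eta,1_U,\theta)$, so that $f=f'\eta$. If $\eta$ is invertible, so is $\theta$ and we are done. Otherwise choose a vector $s$ with $fs\neq0$. Then $s$ and $\eta s$ represent the two ends of $V$, and both lie below $U$. But $\Si^{-1}H\to V$ has non-zero rank, so one end of $V$ lies above a half-arc, a contradiction. The statement for morphisms $U\to V$ is dual.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm finite}
For all $S,R\in\Sc$, at most $4N$ ends of arcs have base $S$ and colour $R$.
\end{theorem}

For the proof in type $A$ we need a calculus of morphisms of rank $1$. An \emph{angle} $l\to m$ is a morphism $f\colon U_l\to U_m$ of rank $1$ such that the kernel of $e(f)$ has class $\bar l$ and its image has class $m$. Lemma \ref{lem poset}(1) gives the following property.
\begin{equation}\label{eq star}
\text{The vectors outside $\Ker e(f)$ have class at most $l$, and one of them has class $l$.}
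\end{equation}

\begin{lemma}\label{lem angles}
Suppose that $\T$ has type $A$.
\begin{enumerate}
\item There is an angle $l\to m$ if and only if $l<m$. A composite of angles $l\to m\to n$ is an angle. Every angle $l\to m$ lies in a triangle of angles $l\to m$, $\bar m\to\bar c$, $c\to\Si\bar l$.
\item If $l<m$ have the same colour, then $\bar m<\bar l$.
\item For each end $l$ and each $R\in\Sc$, the number of $t>l$ of colour $R$ equals the number of $p<\bar l$ of colour $\Si^{-1}R$, as an element of $\mathbb N\cup\{\infty\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An angle gives $l<m$ by \eqref{eq star}. Conversely, if $l<m$, a morphism $f$ under the base has rank $1$. If its kernel has class $l$ instead of $\bar l$, then $l<\bar l$. In that case $f\varepsilon$ is an angle, with $\varepsilon$ as in the proof of Lemma \ref{lem poset}(1). In a composite, the image of the first angle and the kernel of the second have different classes, so the rank is $1$. Finally, the cone $C$ of an angle has $\dim e(C)=2$, so it is an arc, and the last claim follows from exactness.

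(2) Otherwise there are angles $f\colon l\to m$ and $f'\colon\bar l\to\bar m$. Under $e$ they have distinct kernels and distinct images, so $f+f'$ is invertible. But $f$ and $f'$ are radical.

(3) Given $l<t_1<\dots<t_n$ of colour $R$, choose angles $l\to t_1\to\dots\to t_n$. By (1), the fibre of the composite $l\to t_i$ is an angle $w_i\colon p_i\to\bar l$, and $p_i$ has colour $\Si^{-1}R$. A morphism of triangles gives $w_i=w_{i+1}v$ with $v$ not invertible, so $p_i<p_{i+1}$ by \eqref{eq star}. Conversely, given $p_1<\dots<p_n<\bar l$, choose angles along this chain. The cones of the composites $p_i\to\bar l$ are angles $l\to t_i$, and each is obtained from the previous one by composing with a non-invertible morphism. Hence $t_1<\dots<t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite}]
Suppose that $\T$ has type $D$, and let $U\in\E(S)$ be a half-arc. Given $l_1<\dots<l_n<U$ of colour $R$, choose morphisms $U_{l_1}\to\dots\to U_{l_n}\to U$ under $S$. The cone $H_i$ of $U_{l_i}\to U$ is one of the two half-arcs with base $\Si R$. We get non-invertible morphisms $H_1\to\dots\to H_n$ under $U$. Their composite is non-zero, since $U\to H_n$ is. A product of $N$ radical endomorphisms of an indecomposable object vanishes, so $n\le2N$. The dual argument bounds the number of ends above $U$.

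Now suppose that $\T$ has type $A$. A \emph{loop} at $S$ is an end $l\in\E(S)$ of colour $\Si^{-1}S$. For a loop we put $l^*=\Si\bar l\in\E(S)$, and we call $l$ \emph{small} if $l<l^*$.

\emph{Claim 1.} If $l<m$ are loops and $m$ is small, then $ba\neq0$ for all angles $a\colon\bar m\to\bar l$ and $b\colon l\to m$.

Let $c$ be as in Lemma \ref{lem angles}(1) for the angle $b$. It is a loop at $S$ and $\bar m<\bar c$, so $c<m$ by Lemma \ref{lem angles}(2). If $ba=0$, then $a$ factors through the fibre of $b$, which is an angle $\Si^{-1}c\to\bar l$. By \eqref{eq star} we get $\bar m\le\Si^{-1}c$. Thus $m^*\le c<m$, a contradiction.

\emph{Claim 2.} There are at most $N$ small loops at $S$.

Let $l_1<\dots<l_n$ be small loops. Choose angles $b_i\colon l_i\to l_{i+1}$ and $a_i\colon\bar l_{i+1}\to\bar l_i$, and put
\[
x_i=b_{n-1}\cdots b_i\,a_i\cdots a_{n-1}\in\End(U_{l_n}),\qquad x_n=1.
\]
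Consider a linear combination of the $x_i$ whose last non-zero coefficient has index $j$. If $j=n$, it is invertible. If $j<n$, it has the form $b_{n-1}\cdots b_j\,\theta\,a_j\cdots a_{n-1}$ with $\theta$ an automorphism of $U_{l_j}$, and it is non-zero by Claim 1. So the $x_i$ are linearly independent and $n\le N$.

\emph{Claim 3.} There are at most $2N+1$ loops at $S$.

Let $l$ be a loop which is not small. By Lemma \ref{lem angles}(3), there are as many loops above $l$ as there are loops $c<l^*$. For such $c$ we have $c<l$, so $c^*>l^*>c$ and $c$ is small. Hence at most $N$ loops lie above $l$, and at most $N+1$ loops are not small.

Finally, let $l\in\E(S)$ have colour $R$. By Lemma \ref{lem angles}(3), the number of $t>l$ of colour $R$ is at most the number of loops at $R$. So there are at most $2N+2\le4N$ ends of colour $R$.
\end{proof}

\section{The covering functor}\label{sec covering}

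We prove Theorem \ref{thm A} for the categories of Setup \ref{setup}. From now on $\T$ is algebraic. We fix $S\in\Sc$ and write $L=L(S)$, $\Delta=\Delta(S)$ and $\D=\D(\Delta)$. The category $\D$ also satisfies Setup \ref{setup}. By (D5), its quasi-simple objects are the shifts of the $Q_x$, its half-arcs are the $M^\pm(x)$, and $\Delta(Q_x)$ is the tilting subcategory of (D4).

\subsection{Fans}

\begin{definition}
A \emph{fan} at $S$ is a functor $\K\Delta\to\T$ which, for some choice of representatives $(U_l,s_l)$, sends $P_l$ to $U_l$ and $P_l\to P_m$ to a morphism $u_{lm}$ under $S$.
\end{definition}

Morphisms under $S$ are not unique, so the existence of a fan needs an argument when $L$ has gaps.

\begin{lemma}\label{lem image}
Let $l\le m$ in $L$, and let $U_l\xrightarrow{v}Y\to U_m$ have composite under $S$. Then $v=\psi u'$, where $u'\colon U_l\to U_t$ is under $S$, $l\le t\le m$, and $e(\psi)$ is injective.
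\end{lemma}
\begin{proof}
If $e(v)$ is injective, take $t=l$. Otherwise $v$ has rank $1$. Write its fibre as $W_1\oplus W_2\to U_l$, where $W_1$ is indecomposable and $W_1\to U_l$ has rank $1$. Let $u'\colon U_l\to U'$ be the cone of $W_1\to U_l$. The octahedral axiom gives a triangle $W_2\to U'\xrightarrow{\psi}Y\to\Si W_2$ with $v=\psi u'$. We have
\[
\dim e(Y)=\dim e(W_1)+\dim e(W_2)\quad\text{and}\quad\dim e(U')=\dim e(W_1)\le2.
\]
So $\dim e(Y)=\dim e(U')+\dim e(\Si W_2)$, and $e(\psi)$ is injective. By Lemma \ref{lem poset}(2), some component of $u's_l$ has a class $t$ with $l\le t\le m$. Then $U_t$ is an arc, and so $U'=U_t$.
\end{proof}

\begin{corollary}\label{cor continuity}
Let $l\le m$ in $L$, and let $u\colon U_l\to U_m$ be under $S$.
\begin{enumerate}
\item If $\Hom(S_t,V\oplus\Si^{-1}V)=0$ for all $l\le t<m$, then $\Hom(u,V)$ is bijective.
\item If $S_t\not\cong S$ for all $l\le t<m$, then $\Hom(U_l,U_m)=\End(U_m)u$.
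\end{enumerate}
\end{corollary}
\begin{proof}
Given $\phi\colon U_l\to V$, apply Lemma \ref{lem image} to $(u,\phi)^T\colon U_l\to U_m\oplus V$. We get $u=u''u'$ and $\phi=\psi u'$, with $(u'',\psi)^T\colon U_t\to U_m\oplus V$ injective under $e$. If $t=m$, then $u''$ is invertible and $\phi$ factors through $u$. If $t<m$, then $\Ker e(u'')$ is spanned by a vector $k\colon S_t\to U_t$, and $\psi k\neq0$. This gives surjectivity in (1).

In (2) we have $V=U_m$. If $t<m$, then $s_m$ and $\psi k$ have different bases. So $u''+\lambda\psi$ is invertible under $e$ for almost all $\lambda\in\K$, and sends $s_t$ to a multiple of $s_m$. This gives $t=m$, a contradiction.

For injectivity in (1), let $\phi\colon U_m\to V$ satisfy $\phi u=0$. Then $u=jv$, where $j$ is the fibre of $\phi$. Write $v=\psi u'$ as in Lemma \ref{lem image}. If $t<m$, then $\Ker e(j\psi)$ contains a vector with base $S_t$. It embeds into $\Ker e(j)$, which is a quotient of $e(\Si^{-1}V)$, and this is excluded. So $t=m$, the morphism $j\psi$ is invertible, and $\phi=0$.
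\end{proof}

\begin{proposition}\label{prop fan}
There is a fan at $S$.
\end{proposition}
\begin{proof}
It suffices to define the fan on $L$, since in type $D$ we can then choose any morphisms under $S$ from $U_{\max L}$ to the two half-arcs. Let $L_0$ consist of $\min L$, $\max L$, the elements of colour $S$, and their successors in $L$. This set is finite by Theorem \ref{thm finite}, so there is a fan on $L_0$. By Zorn's lemma it remains to extend a fan on a subset $L'\supseteq L_0$ to a further element $t$.

By compactness, there are morphisms $a_p\colon U_p\to U_t$ under $S$, for $p<t$ in $L'$, which are compatible with the fan. Fix these. We now need morphisms $b_q\colon U_t\to U_q$ under $S$, for $q>t$ in $L'$, such that $u_{qq'}b_q=b_{q'}$ and $b_qa_p=u_{pq}$. This is a linear system.

Take a finite subsystem involving all of $L_0$, and let $p<t<q$ be the neighbours of $t$ in it. No element of $[p,q)$ has colour $S$: it would have to be $p$, and then the successor of $p$ would be an element of $L_0$ in $(p,t]$. Choose any $b\colon U_t\to U_q$ under $S$. By Corollary \ref{cor continuity}(2), $u_{pq}=\theta ba_p$ for some $\theta$, and $\theta s_q=s_q$. Then $b_{q'}=u_{qq'}\theta b$ solves the subsystem, and we conclude by compactness.
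\end{proof}

\subsection{The functor defined by a fan}

By Lemma \ref{lem lifting}, a fan extends to an enhanced functor $\pi\colon\D\to\T$.

\begin{lemma}\label{lem source}
The functor $\pi$ preserves quasi-simple objects and induces an isomorphism $e\cong e\pi$. It preserves indecomposable objects and source maps.
\end{lemma}
\begin{proof}
We have $\pi Q_0=S$. By Lemma \ref{lem poset}(4), $\pi Q_l\cong\Si S_l$ for $l\in L$, and $\pi$ sends the basis $a,b$ of $e(P_l)$ to vectors of classes $l$ and $\bar l$. So $\pi$ preserves quasi-simple objects, and induces a morphism of homological functors $e\to e\pi$. This morphism is invertible on the shifts of the objects of $\K\Delta$, hence everywhere.

We claim that for $X=M(x,y)$ the object $\pi X$ is an arc and the vectors $\pi a$ and $\pi b$ have different classes. After shifting, we may assume that $x\in\{0\}\sqcup L$.

\emph{Case 1.} The category $\T$ has type $A$.

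Then $\pi X$ is an arc, since $\dim e(\pi X)=2$. Let $\lambda(y)\in\E(\pi Q_x)$ be the class of $\pi a$. The map $\lambda$ on the interval $(x,\sigma x)$ is strictly increasing, since $\pi$ reflects isomorphisms. We show that it is surjective. This is clear for $x=0$, so let $x=l\in L$. We have $\lambda(\sigma0)=\Si\bar l$. For $t\in L$, the end $\lambda(t)$ has colour $S_t$ if $t>l$, and $\lambda(\sigma t)$ has colour $\Si^2S_t$ if $t<l$. By Lemma \ref{lem angles}(3), applied to $l$ and to $\bar l$,
\begin{align*}
|\{t>l\mid S_t\cong R\}|&=|\{p<\Si\bar l\mid S_p\cong R\}|,\\
|\{t<l\mid S_t\cong R\}|&=|\{p>\Si\bar l\mid S_p\cong\Si^2R\}|.
\end{align*}
These numbers are finite by Theorem \ref{thm finite}, so $\lambda$ is surjective. Hence it preserves successors and the greatest element, and $\pi b$ has class $\overline{\lambda(y)}$ by Lemma \ref{lem poset}(4).

\emph{Case 2.} The category $\T$ has type $D$.

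The objects $\pi M^\pm(x)$ are half-arcs, and they are not isomorphic. For $x=0$ this holds by definition. For $x\in L$ it follows from Lemma \ref{lem type D}, since the morphisms $\Si^{-1}\pi M^\pm(x)\to U_x$ have non-zero rank and non-isomorphic cones $U_\pm$.

The morphism $X\to M^+(x)\oplus M^-(x)$ has rank $1$, and so do both of its components. If $\pi X$ were a sum of two half-arcs, these would be $\pi M^\pm(x)$, and $\pi$ would make this morphism invertible, which is impossible. So $\pi X$ is an arc. By (D2), $a$ lies below a half-arc and $b$ lies above one. The same holds for $\pi a$ and $\pi b$, so their classes differ.

This proves the claim. The cones of $\pi a$ and $\pi b$ are therefore, up to isomorphism, the two morphisms $\alpha$ and $\beta$ of Notation \ref{not coordinates}. Their targets have no common summand, so together they form a source map. Finally, $\pi$ sends $Q_x\to M^+(x)\oplus M^-(x)$ to a morphism isomorphic to some $b_{ii}$. So it preserves the source maps of the half-arcs.
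\end{proof}

\begin{proposition}\label{prop covering}
The following statements hold.
\begin{enumerate}
\item Let $V\in\ind\T$, let the $X_i$ represent the objects of $\ind\D$ with $\pi X_i\cong V$, and choose such isomorphisms. Then $\bigoplus_i\Hom(X,X_i)\to\Hom(\pi X,V)$ is bijective for all $X\in\D$. Moreover, $\pi$ is dense.
\item For each quasi-simple $Q\in\D$, the map $\E(Q)\to\E(\pi Q)$ is an isomorphism of posets.
\item The isomorphism class of $\pi X$ does not depend on the fan.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The enhancement gives a complex $\widetilde V$ of $\K\Delta$-modules such that $\Hom(X,\widetilde V)\cong\Hom(\pi X,V)$ naturally in $X\in\D$. Its $n$th cohomology is the module $l\mapsto\Hom(U_l,\Si^nV)$. Let $\Theta$ consist of $\max L$ and the $t\in L$ with $\Hom(S_t,\Si^nV\oplus\Si^{n-1}V)\neq0$. This set is finite by Theorem \ref{thm finite}. By Corollary \ref{cor continuity}(1), the value of the module at $l\in L$ is its value at the least element of $\Theta$ which is at least $l$. So the module is induced from a finite subposet, and is finitely presented.

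Such modules have projective dimension at most $1$. Hence $\widetilde V$ is the sum of its shifted cohomology modules, and $\widetilde V\cong\bigoplus_iX_i$ for some objects $X_i\in\ind\D$. Let $\epsilon_i\colon\pi X_i\to V$ correspond to the inclusions. For $Y\in\ind\D$ with source map $Y\to E$, the cokernel of $\Hom(\pi E,V)\to\Hom(\pi Y,V)$ has as a basis the $\epsilon_i$ with $X_i\cong Y$. By Lemma \ref{lem source}, this cokernel is $\Hom(\pi Y,V)/\rad(\pi Y,V)$. So the $\epsilon_i$ are invertible, and each $Y$ with $\pi Y\cong V$ occurs exactly once among the $X_i$. Other choices of isomorphisms change our map by an invertible triangular matrix, since $\ind\D$ has no oriented cycles.

In particular, $V$ lies in the image of $\pi$ if $\Hom(\pi X,V)\neq0$. The image is stable under $\Si^{\pm1}$ and $\tau^{\pm1}$, so by Serre duality the same holds if $\Hom(V,\pi X)\neq0$. As $\T$ is connected, $\pi$ is dense.

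(2) The map is strictly increasing and keeps the two half-arcs distinct. By (1), a vector $s\colon\pi Q\to V$ is a sum of images of vectors $Q\to X_i$ with distinct $X_i$. These are totally ordered in $\E(Q)$, so $s$ is the image of the least of them followed by an automorphism of $V$. Hence the map is surjective.

(3) The objects $\pi Q$ do not depend on the fan, and so neither do the colours of the images of the ends. For each colour, the map in (2) restricts to an order isomorphism between finite chains. So it is independent of the fan on ends of arcs. For $x\in L$, the half-arc $\pi M^\pm(x)$ is the cone of a morphism $U_x\to U_\pm$ under $S$, and Lemma \ref{lem type D} applies.
\end{proof}

\subsection{The covering group}

Let $G$ be the group of isomorphism classes of enhanced autoequivalences $g$ of $\D$ such that $\pi gX\cong\pi X$ for all objects $X$. It does not depend on the fan.

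By (D4) and Lemma \ref{lem lifting}, each order automorphism $h$ of $Z$ commuting with $\sigma$ gives autoequivalences of $\D$. In type $A$, they act on coordinates by $(x,y)\mapsto(hx,hy)$ or by $(x,y)\mapsto(hy,\sigma hx)$, and we call them \emph{even} and \emph{odd} respectively. In type $D$, they act by $(x,y)\mapsto(hx,hy)$ and either preserve or exchange all signs. Every enhanced autoequivalence is of this form, since it maps $\Delta(Q_0)$ onto some $\Delta(Q)$.

\begin{proposition}\label{prop group}
The group $G$ acts simply transitively on each fibre of $\ind\D\to\ind\T$. It is trivial or generated by a forward autoequivalence $g$, and $g^2$ acts on $Z$ by an automorphism $f$ with $fx>x$ for all $x$.
\end{proposition}
\begin{proof}
Elements of $G$ commute with the map which $\pi$ induces on ends. Indeed, two poset isomorphisms $\E(Q)\to\E(\pi Q)$ which agree on the underlying objects are equal, since each object has at most two ends.

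Suppose that $\pi X\cong\pi X'$. Choose ends of $X$ and $X'$ with the same image, and let $Q$ and $Q'$ be their bases. Proposition \ref{prop covering}(2) gives an isomorphism $\Delta(Q)\to\Delta(Q')$, which extends to an enhanced autoequivalence $g$. Both $\pi$ and $\pi g$ restrict on $\Delta(Q)$ to fans at $\pi Q$. So $g\in G$ by Proposition \ref{prop covering}(3), and $gX\cong X'$.

If $g\in G$ fixes $X$, then it fixes the ends of $X$, which have distinct images. So it fixes some $Q$, and all the objects of $\Delta(Q)$. As $\Delta(Q)$ has a least element, the restriction of $g$ to it is isomorphic to the inclusion. Hence $g\cong1$ by Lemma \ref{lem lifting}.

Let $G^0$ be the subgroup of even elements in type $A$, and $G^0=G$ in type $D$. It acts freely on $Z$ by order automorphisms. By Theorem \ref{thm finite}, the orbit of $0$ meets each interval $[\sigma^k0,\sigma^{k+1}0)$ in a finite set. So either $G^0$ is trivial, or this orbit is unbounded in both directions and has order type $\Z$, in which case $G^0\cong\Z$.

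An odd element of finite order would have $\sigma h^2=1$ and would fix $M(0,h^{-1}0)$. So $G$ is torsion-free. It has a cyclic subgroup of index at most $2$, hence it is cyclic. If $G\neq1$, choose a generator $g$ such that $f=g^2$ satisfies $f0>0$. The points $f^k0$ are unbounded in both directions, so $fx>x$ for all $x$. Moreover $f^r0\ge\sigma0$ for some $r>0$, and then $g^{2r}$ raises all degrees.
\end{proof}

\section{From the covering to an orbit category}\label{sec standard}

We keep the notation of Section \ref{sec covering} and assume that $G=\langle g\rangle\neq1$. The functors $\pi$ and $\pi g$ agree on objects, but fans need not be unique up to isomorphism. This section is devoted to the following result.

\begin{theorem}\label{thm standard}
If $\chr\K\neq2$, the fan can be chosen so that $\pi g\cong\pi$ as enhanced functors.
\end{theorem}

The idea is that $g$ acts by $-1$ on the first order deformations of $\pi$, so that we can average.

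\subsection{Derivations}

Let $\I$ be the full subcategory of $\D$ on the objects listed in (D1), and let $\C$ be a $\Hom$-finite category with local endomorphism rings. A faithful functor $\rho\colon\I\to\C$ is \emph{good} if all the functors $\C(\rho-,V)$ and $\C(V,\rho-)$, extended additively to $\D$, are (co)homological. Automorphisms of $\I$ are good.

\begin{lemma}\label{lem knit}
An isomorphism between the restrictions to $\K\Delta$ of two good functors $\rho$ and $\rho'$ extends to an isomorphism $\rho\cong\rho'$.
\end{lemma}
\begin{proof}
Suppose that $\Delta$ is finite, so that $\I$ is a mesh category and $\Delta$ is a slice. Let $X\to E\to Y$ be an AR triangle such that the isomorphism is already defined on $X\to E$. The images of $E\to Y$ under $\rho$ and $\rho'$ are non-zero weak cokernels of isomorphic morphisms. So there is a compatible morphism $\rho Y\to\rho'Y$, and every such morphism is invertible because endomorphism rings are local. We extend in this way one mesh at a time, and dually in the other direction.

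In general, extending to a natural transformation is a linear problem, so it has a solution by compactness. By the finite case, the solution is invertible.
\end{proof}

For an automorphism $F$ of $\I$, an \emph{$F$-derivation} is a family of linear maps $c\colon\I(X,Y)\to\I(X,FY)$ with $c(vu)=F(v)c(u)+c(v)u$. It is \emph{inner} if $c(u)=\varphi_Yu-F(u)\varphi_X$ for some morphisms $\varphi_X\colon X\to FX$. An automorphism $\gamma$ commuting with $F$ acts on $F$-derivations by $c^\gamma=\gamma^{-1}c\gamma$.

Lemma \ref{lem knit} has two consequences. First, two automorphisms of $\I$ which agree on objects are isomorphic, since their restrictions to $\K\Delta$ are. Second, a derivation $c$ which vanishes on $\K\Delta$ is inner. To see this, apply the lemma to the functors $1$ and $1+c$ from $\I$ to the trivial extension $\I\ltimes\I(-,F-)$.

\begin{lemma}\label{lem sign}
Assume that $\chr\K\neq2$. Let $\gamma$ be an automorphism of $\I$ which agrees with $g$ on objects, and let $k\ge1$. For every $\gamma^k$-derivation $c$, the derivation $c+c^\gamma$ is inner.
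\end{lemma}
\begin{proof}
We may replace $\gamma$ by any automorphism which agrees with it on objects.

\emph{Case 1.} The category $\T$ has type $A$.

We write objects as pairs, with the product order. Let $u_{XY}$ be the basis morphism of (D3), or $0$ if there is none. If $u_{XW}\neq0$ and $X\le Y\le W$, then $u_{XW}=u_{YW}u_{XY}$. The even and odd maps on coordinates define \emph{monomial} automorphisms, which permute the basis. The lemma follows from the next claim, applied to $F=\gamma^k$ with $\gamma$ monomial.

\emph{Claim.} Let $F$ be monomial, with $F^2X\ge X$ for all $X$. If $F$ is even, all $F$-derivations are inner. If $F$ is odd, a monomial automorphism commuting with $F$ acts on $F$-derivations modulo inner ones by $1$ if it is even, and by $-1$ if it is odd.

If $F(x,y)=(hy,\sigma hx)$ is odd, let $R_+=\{(x,y)\mid y>\sigma hx\}$ and $R_-=\{(x,y)\mid x>hy\}$. If $F$ is even, let $R_\pm=\varnothing$. These sets are disjoint, and $X\le FX$ holds exactly outside them. For a $\K$-valued function $\varphi$ on objects which is constant on $R_+$ and on $R_-$, define $d\varphi$ on basis morphisms by
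\[
d\varphi(u_{XY})=(\varphi(Y)-\varphi(X))\,u_{X,FY}.
\]
The Leibniz rule for $d\varphi$ follows from two facts about objects $X=(x,y)\le Y=(x',y')$, both vacuous if $F$ is even.
\begin{itemize}
\item If $X\not\le FY$, then $\varphi(X)=\varphi(Y)$. Indeed, either $y>\sigma hx'$ and $X,Y\in R_+$, or $x>hy'$ and $X,Y\in R_-$.
\item If $u_{XY}=0$ and $u_{X,FY}\neq0$, then $\varphi(X)=\varphi(Y)$. Indeed, we have $hy'<y$ and $hx'<x$ by (D3). Moreover, either $x'\ge y$ and $X,Y\in R_-$, or $y'\ge\sigma x$ and $X,Y\in R_+$.
\end{itemize}
If $\varphi$ vanishes on $R_\pm$, then $d\varphi$ is the inner derivation given by the morphisms $\varphi(X)u_{X,FX}$. Constant functions give $0$. So, modulo inner derivations, $d\varphi$ depends only on the difference of the values of $\varphi$ on $R_+$ and on $R_-$. Even automorphisms commuting with $F$ preserve these two sets, and odd ones exchange them.

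It remains to show that every derivation $c$ has the form $d\varphi$ modulo inner ones. On a finite subchain of $\Delta$, choose $\varphi$ whose successive differences are the coefficients of $c$ on consecutive morphisms, taking $0$ when the relevant $\Hom$-space vanishes. This happens when both objects lie in $R_+$ or both lie in $R_-$, so $\varphi$ is constant on each of these sets, and $c=d\varphi$ on the subchain. By compactness, $c=d\varphi$ on $\K\Delta$ for some $\varphi$. Then $c-d\varphi$ is inner, and the claim is proved.

\emph{Case 2.} The category $\T$ has type $D$.

Let $\widehat\I$ be the type $A$ category on $(Z,\sigma^2)$, with the odd involution $\iota(x,y)=(\sigma^{-1}y,\sigma x)$. Its skew group category $\J$ has morphism spaces $\widehat\I(X,Y)\oplus\widehat\I(X,\iota Y)$, and is Morita equivalent to $\I$. Indeed, the objects $(0,l)$, $\iota(0,l)$ and $(0,\sigma0)$ form a tilting subcategory, given by two copies of $L$ below a common maximum. The skew group category of this poset under the exchange of the copies is Morita equivalent to $\K D_L$, since $\chr\K\neq2$; see \cite{RR}. The induced action on $\widehat\I$ is isomorphic to that of $\iota$, by Lemma \ref{lem knit} and $H^2(\Z/2,\K^*)=0$.

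Under this equivalence, $(x,y)$ corresponds to $M(x,y)$ for $y\le\sigma x$. The automorphism $\chi$ which multiplies $\widehat\I(X,\iota Y)$ by $-1$ exchanges the signs of the half-arcs. So we may assume that $\gamma$ is $h$ or $h\chi$, where $h$ is even and monomial.

Since $\chr\K\neq2$, a derivation of $\J$ is determined modulo inner ones by the class of its restriction to $\widehat\I$, and this class is invariant under the group $\langle\iota\rangle$. The restriction is the sum of an $h^k$-derivation, which is inner by the claim, and an $\iota h^k$-derivation. If $\gamma=h\chi$, then $h$ acts on the class of the latter by $1$ and $\chi$ acts by $-1$. If $\gamma=h$, then the group acts on this class through the odd automorphism $\iota$, that is by $-1$, and so the class vanishes.
\end{proof}

\subsection{Averaging}

We choose a skeleton of $\ind\T$, so that $\pi gX=\pi X$ for $X\in\I$. Let $\B$ be the category with the objects of $\I$ and with $\B(X,Y)=\Hom(\pi X,\pi Y)$. This space does not change if $X$ or $Y$ is replaced by a $G$-translate. By Proposition \ref{prop covering} it is $\bigoplus_j\pi\I(X,g^jY)$, and we filter it by
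\[
\B^k(X,Y)=\bigoplus_{j\ge k}\pi\I(X,g^jY)=\B^0(X,g^kY).
\]
Call a pair $(X,Y)$ \emph{short} if $\I(X,g^jY)=0$ for all $j<0$.

\begin{lemma}\label{lem filtration}
The spaces $\B^0(X,Y)$ form the subcategory of $\B$ generated by the spaces $\B(X,Y)$ with $(X,Y)$ short. In particular, $\B^0$ is $G$-invariant and independent of the fan, and $\B^i\B^j\subseteq\B^{i+j}$.
\end{lemma}
\begin{proof}
Non-zero morphisms do not decrease coordinates, by (D2). So the pairs $(g^jY,Y)$ with $j\ge0$ are short. For the same reason, elementary morphisms are between short pairs, unless $\T$ has type $A$ and $g$ is odd.

In that case let $g(x,y)=(hy,\sigma hx)$. The pair $((x,y),(x,y'))$ is short unless $y\le z$ and $fz\le y'$, where $z=h^{-1}x$ and $f=\sigma h^2$. There is a point strictly between $z$ and $fz$, since otherwise the points $f^nz$ would be the iterated successors of $z$, and would stay below $\sigma z$. Dividing at this point factors the elementary morphism through two short pairs. The other elementary morphisms are shifts of these.

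So $\I$ is generated by morphisms between short pairs. It follows that $\B^0$ lies in the subcategory in question. Conversely, let $(Y,W)$ be short and $j\ge0$. Then
\[
\B(Y,W)=\B(g^jY,W)=\bigoplus_{n\ge j}\pi\I(g^jY,g^nW),
\]
and so $\B(Y,W)\B^0(X,Y)\subseteq\B^0(X,W)$. This gives the other inclusion.
\end{proof}

We identify $\B^0/\B^1$ with $\I$ by means of $\pi$. The equalities $\B^k(X,Y)=\B^k(gX,gY)$ then define an automorphism $\gamma$ of $\I$ which agrees with $g$ on objects, and $\B^k/\B^{k+1}$ is the bimodule $\I(-,\gamma^k-)$. A \emph{section} is a functor from $\I$ to $\B^0$, or to a quotient $\B^0/\B^k$, which lifts the identity of $\I$. If $\rho$ is a section, then $\rho\gamma$, with values read in $\B(gX,gY)=\B(X,Y)$, is a section $\rho^\gamma$.

\begin{lemma}\label{lem section}
Every section $\bar\rho\colon\I\to\B^0/\B^k$ lifts to a section $\rho\colon\I\to\B^0$ which, as a functor to $\T$, is isomorphic to the functor defined by a fan.
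\end{lemma}
\begin{proof}
The filtration is finite on $\K\Delta$. By the vanishing of $HH^2$ in Lemma \ref{lem lifting}, the restriction of $\bar\rho$ lifts to a functor $u\colon\K\Delta\to\B^0$. The vector $u(Q_0\to P_l)$ differs from $s_l$ by images of vectors $Q_0\to g^jP_l$ with $j>0$. These are greater than $Q_0\to P_l$ in $\E(Q_0)$, because $\I(g^jP_l,P_l)=0$. So this vector has class $l$, and $u$ is a fan.

Let $\pi'$ be the functor defined by $u$. By Proposition \ref{prop covering}(3) and Lemma \ref{lem filtration}, it gives a functor $\I\to\B^0$ which is an isomorphism modulo $\B^1$. Both $\pi'$ and $\bar\rho$ are good functors to $\B^0/\B^k$, since the $\Hom$-functors they define have finite filtrations with representable quotients. By Lemma \ref{lem knit} they are isomorphic. We lift the components of an isomorphism to $\B^0$, and conjugate $\pi'$ by them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm standard}]
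Let $\rho$ be a section with $\rho^\gamma\equiv\rho$ modulo $\B^k$. For $k=1$ we can take $\rho=\pi$. Then $c=\rho^\gamma-\rho$, taken modulo $\B^{k+1}$, is a $\gamma^k$-derivation, and $(c+c^\gamma)/2$ is inner by Lemma \ref{lem sign}. Since $G$ acts freely on objects, we can solve $d-d^\gamma=(c+c^\gamma)/2$ for an inner derivation $d$, recursively along each orbit. The section $\bar\rho=\rho+c/2+d$ of $\B^0/\B^{k+1}$ satisfies
\[
\bar\rho^\gamma-\bar\rho=c+(c^\gamma-c)/2+d^\gamma-d=0.
\]
We lift it by Lemma \ref{lem section} and continue with $k+1$.

As $g$ is forward, there is $k_0$ such that $\B^{k_0}(X,Y)=0$ whenever $\I(X,Y)\neq0$. So after finitely many steps we obtain a section $\rho=\rho^\gamma$ which is isomorphic to the functor $\pi'$ defined by a fan. Then $\pi'\gamma\cong\pi'$. The restrictions of $\gamma$ and $g$ to $\K\Delta$ are isomorphic, so $\pi'g\cong\pi'$ as enhanced functors by Lemma \ref{lem lifting}.
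\end{proof}

\section{The classification}

We remove the assumption that there is a Serre functor, and then derive the consequences stated in the introduction.

\subsection{Proofs of Theorems \ref{thm A} and \ref{thm B}}\label{sec proofs}

\begin{lemma}\label{lem thick}
Let $L$ be infinite and discrete, and let $\D'\subseteq\D(\Delta)$ be a connected thick subcategory. There is an enhanced equivalence $\D(\Delta')\to\D'$ for some poset $\Delta'$ of the form $A_{L'}$ or $D_{L'}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem lifting}, it suffices to find a tilting subcategory of $\D'$ of the required shape. Let $J\subseteq Z$ be the $\sigma$-stable set of coordinates of objects of $\ind\D'$. Say that $x<y<\sigma x$ are \emph{joined} if $M(x,y)\in\D'$. By Lemma \ref{lem connected}, this relation makes $J/\sigma$ a connected graph.

In type $A$ the relation is transitive on $J/\sigma$, by (D2). So $\D'$ contains all objects with coordinates in $J$. For fixed $x\in J$, the objects $M(x,y)$ with $y\in J$ form the required subcategory.

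In type $D$, the number $k$ of signs $\epsilon$ with $M^\epsilon(x)\in\D'$ is constant on $J$, by (D2). If $k=2$, then $\D'$ contains all objects with coordinates in $J$, and we take the objects $M(x,y)$ and $M^\pm(x)$ for fixed $x\in J$.

Let $k\le1$. We show that being joined is transitive on $J$. Take $x<y<z$ such that two of the three pairs are joined. If $z<\sigma x$, the third pair is joined by (D2). Otherwise the joined pairs are $x,y$ and $y,z$, and the composite $M^\epsilon(x)\to M^\epsilon(y)\to M^\epsilon(z)$ vanishes for both signs. By the octahedral axiom its cone $M^\epsilon(z)\oplus\Si M^\epsilon(x)$ lies in $\D'$, which contradicts $k\le1$.

Let $B$ be an equivalence class, so that $J=\bigcup_n\sigma^nB$. By (D1) and (D3), for each sign $\epsilon$ the objects $M^\epsilon(x)$ with $x\in B$ form a tilting subcategory of a copy of $\D(A_B)$. If $k=1$, then $\D'$ is one of these two copies. If $k=0$, then $\D'$ consists of the objects of $\D(A_B)$ with coordinates in $B$, and we conclude as in type $A$.
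\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
By Theorem \ref{thm serre}, $\T$ is a thick subcategory of a $\Hom$-bounded algebraic category $\T^+$ with a Serre functor. Replacing $\T^+$ by the block containing $\T$, we are in Setup \ref{setup}. Let $\pi\colon\D\to\T^+$ and $G$ be as in Section \ref{sec covering}. The conclusion holds for $\T^+$ by Propositions \ref{prop covering} and \ref{prop group}.

The thick subcategory $\pi^{-1}\T\subseteq\D$ is $G$-stable. Let $\D'$ be one of its blocks, and let $G'\subseteq G$ be the stabiliser of $\D'$. If $X,Y\in\ind\D'$ and $\Hom(X,gY)\neq0$, then $g\in G'$. This gives the formula for $\Hom$-spaces, and the injectivity of $(\ind\D')/G'\to\ind\T$. The formula for $\T^+$ also shows that an object of $\ind\T$ with a non-zero morphism to or from $\pi\D'$ lies in $\pi\D'$. As $\T$ is connected, $\pi\colon\D'\to\T$ is dense.

By Lemma \ref{lem thick} we have $\D'\simeq\D(\Delta')$, and $\Delta'$ is infinite because $\T$ is not locally finite. The objects of $\K\Delta'$ lie in boundedly many degrees of $\D$. So the degrees in $\D$ and in $\D(\Delta')$ differ by a bounded amount, and $G'$ is trivial or has a forward generator.
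\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
The listed categories have the required properties by Proposition \ref{prop converse}. Conversely, we keep the notation of the previous proof. If $G'=1$, then $\pi\colon\D'\to\T$ is an equivalence. Otherwise let $g'$ be the forward generator of $G'$. By Theorem \ref{thm standard} we may assume that $\pi g'\cong\pi$. Theorem \ref{thm keller} gives a triangle functor $\D'/g'\to\T$, which is fully faithful and dense by Theorem \ref{thm A}.
\end{proof}

\subsection{Cone finiteness}

\begin{corollary}\label{cor cone finite}
A $\Hom$-bounded triangulated category is cone finite if it is algebraic or has a Serre functor.
\end{corollary}
\begin{proof}
By Theorem \ref{thm serre} we may assume that there is a Serre functor, and we may treat each block separately. Let $C$ be the cone of a morphism $X\to Y$.

Suppose that the block is locally finite. Each indecomposable summand $V$ of $C$ has $\Hom(Y,V)\neq0$ or $\Hom(V,\Si X)\neq0$, and its multiplicity is at most $[V,Y]+[V,\Si X]$. This leaves finitely many possibilities for $C$.

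Otherwise we are in Setup \ref{setup}, and $\ue(C)\le\ue(Y)+\ue(\Si X)$. So $C$ has boundedly many summands, and the bases of their ends lie in a fixed finite set. By Lemma \ref{lem poset}(3) and Theorem \ref{thm finite}, there are only finitely many such summands.
\end{proof}

\subsection{The CY case}

Here we only ask that $\nu X\cong\Si^wX$ for every object $X$, and we then call $\T$ \emph{weakly $w$-CY}.

\begin{corollary}\label{cor cy}
Assume that $\chr\K\neq2$ and let $w\in\Z$. The connected algebraic $\Hom$-bounded weakly $w$-CY categories which are not locally finite are exactly the categories $\D(\Delta)/g$, where $L$ is infinite and discrete, $g$ is forward, and $\nu\Si^{-w}$ is a power of $g$. There are none for $w=1$. For $w\neq1$ they exist in both types, for every such $L$.
\end{corollary}
\begin{proof}
Such a category satisfies Setup \ref{setup}, so $L$ is discrete by Lemma \ref{lem poset}(3). By Lemma \ref{lem source}, $\pi$ commutes with $\tau$ on objects, so $1\neq\nu\Si^{-w}\in G$. Theorems \ref{thm standard} and \ref{thm keller} give $\T\simeq\D(\Delta)/g$. Conversely, the Serre functor of $\D(\Delta)$ induces one on $\D(\Delta)/g$.

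The powers of $\tau$ move coordinates by finitely many steps, so they change degrees by at most $2$. Hence $\nu\Si^{-w}=\tau\Si^{1-w}$ or its inverse is forward exactly when $w\neq1$.
\end{proof}

\begin{remark}
Let $L_m$ be the ordered sum of $\mathbb N$, of $m-1$ copies of $\Z$, and of $-\mathbb N$. Then $Z/\sigma$ is the $\infty$-gon with $m$ accumulation points, and $\D(A_{L_m})/\nu\Si^{-w}$ and $\D(D_{L_m})/\nu\Si^{-w}$ are discrete cluster categories of types $A$ and $D$ for each $w\neq1$.

For $w=-1$ and $\chr\K\neq2$, the first of these is the category $\C_{-1,m}$ of \cite{Fr}. Indeed, $\C_{-1,m}$ has finitely many AR components and no half-arcs, so it is $\D(A_{L_n})/g$ with $g^r=\nu\Si$ for some $n,r\ge1$. This category has $2n/r$ components of type $\Z A_\infty$ and $n(n-1)/r$ of type $\Z A_\infty^\infty$. By \cite{Fr} these numbers are $2m$ and $m(m-1)$, so $r=1$ and $n=m$.
\end{remark}

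\end{document}
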